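# Generalized pentagonal geometries without computer search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forbes and Rutherford proved that geometries PENT(3,r,w), for ten values of w, and PENT(4,r,13) exist with deficiency graph of girth at least 5 for all sufficiently large admissible r. Their proof rests on geometries found by computer. We give a short proof that can be checked by hand. It covers every w for block size 3 and lowers their bound for block size 4. We also give a half-page proof of their nonexistence theorem.

## 1. Introduction

A PENT(k,r,w), where w ≥ k ≥ 2, is a partial linear space with k points on each line and r lines on each point, in which the points not collinear with any given point form a Steiner system S(2,k,w) whose blocks are lines. It has v = (k−1)r+w+1 points. Counting lines shows that r must be *admissible*: k divides r(r−w−1). The *deficiency graph* joins non-collinear points and is w-regular.

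### Previous results

The main result of Forbes and Rutherford [6], as stated in their introduction, is that geometries with deficiency graph of girth at least 5 exist for all sufficiently large admissible r in these cases:

- k = 3 and w ∈ {7, 9, 13, 15, 19, 21, 25, 27, 31, 33};
- k = 4 and w = 13. Here their Theorem 4.2 gives girth exactly 5 for all even r ≥ 253520.

For k = 3 their proof treats each w separately and uses over a thousand geometries found by hill climbing. For k = 4 it needs 174 tabulated base blocks and recent computer-assisted theorems on 4-GDDs of type $g^um^1$. The sequel [7] also starts from computed examples, and the recent paper [5] concerns w = k = 3.

The asymptotic statements can also be deduced from the decomposition theorem for dense graphs [2]. That theorem contains the whole difficulty, and we do not use it. I know of no earlier proof that avoids both computer search and such machinery.

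### What is new

**Theorem 1.** Let w ≥ 3 and w ≡ 1 or 3 (mod 6). For every admissible r ≥ 1100w² there is a PENT(3,r,w) whose deficiency graph has girth at least 5.

**Theorem 2.** For every even r ≥ 139000 there is a PENT(4,r,13) whose deficiency graph has girth exactly 5.

These contain both statements above. Theorem 1 holds for all w, and Theorem 2 improves the bound 253520. We do not reproduce the small examples of [6]. In particular, for k = 3 and w ≤ 21 the computations there give smaller thresholds than ours (from 33 for w = 7 to 4666 for w = 21), and the finitely many additional cases still depend on them.

We also give a new proof of Theorem 2.4 of [6].

**Theorem 3.** If a PENT(k,r,w) with r = w(w−1)/(k−1)+1 has deficiency graph of girth at least 5, then (k,r,w) is (2,3,2), (6,7,6) or (56,57,56). The first two occur.

Its proof, in Section 5, can be read on its own after Lemma 1(a).

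## 2. Pieces

Fix k and w such that an S(2,k,w) exists. A graph is *decomposable* if its edges can be partitioned into copies of $K_k$. We use the following notation.

- $E_h$ is the edgeless graph on h vertices.
- $F\vee F'$ is the join of F and F′, and $J_u(F)$ is the join of u copies of F.
- $K(n_1,\dots,n_s)$ is the complete multipartite graph, and $K_{u\times g}=J_u(E_g)$.
- A TD(s,m) is a partition of the edges of $K_{s\times m}$ into copies of $K_s$, called blocks. The s parts are its groups.

We use these classical facts, none of which concerns pentagonal geometries.

**(F1)** An S(2,3,w) exists for w ≡ 1, 3 (mod 6). A TD(s,q) exists for prime powers q ≥ s−1.

**(F2)** For every m ≥ 7 there is a TD(4,m) with m disjoint blocks. Indeed, by [3] there is a Latin square L of order m orthogonal to its transpose. Take the blocks $(i,j,L_{ij},L_{ji})$; those with i = j are disjoint.

**(F3)** For k = 4, the graph $K_{u\times g}$ is decomposable whenever u ≥ 4 and 12 divides g [4]. So are $K_{13}$, $K_{16}$ and $K_{7\times2}$: use PG(2,3), AG(2,4) and the translates of {0,1,4,6} modulo 14.

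The *far graph* F(D) of a graph D joins two vertices if they are non-adjacent and have no common neighbour. The far graph of a disjoint union is the join of the far graphs.

An **(N,h)-piece** is a w-regular graph D of girth at least 5 on N vertices such that $F(D)\vee E_h$ is decomposable.

**Lemma 1.**

(a) A (v,0)-piece is the deficiency graph of a PENT(k,r,w) with v = (k−1)r+w+1.

(b) The disjoint union of an (N,h)-piece and an (h,0)-piece is an (N+h,0)-piece.

(c) If c ≥ 0 and $K(N_1,\dots,N_s,c)$ is decomposable, then a disjoint union of $(N_i,h)$-pieces, 1 ≤ i ≤ s, is an $(N_1+\dots+N_s,\,h+c)$-piece.

*Proof.* (a) Take as lines the blocks of an S(2,k,w) on each neighbourhood and the blocks of a decomposition of F(D). By the girth condition, adjacent pairs lie on no line and all other pairs lie on exactly one.

(b) Place the second far graph on the vertices of $E_h$.

(c) The graph to be decomposed is the edge-disjoint union of $K(N_1,\dots,N_s,c)$ and the graphs $F(D_i)\vee E_h$, which share one copy of $E_h$. ∎

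## 3. Block size 3

Let k = 3 and put W = w²+1. Then W is even and W ≡ w+1 (mod 6). The proof rests on the observation that a perfect matching joined to a new vertex is a union of triangles.

**Lemma 2.** For each n ≥ 8w² there is a w-regular graph $D_n$ of girth at least 5 on 2n vertices whose far graph splits into 2n−W perfect matchings. In particular, $D_n$ is a (2n, 2n−W)-piece.

*Proof.* Choose a prime p with w ≤ p < 2w. Following Erdős and Turán, let S consist of the integers
$$s_i=2pi+(i^2\bmod p),\qquad 0\le i<w.$$
They lie in [0, 4w²), so a congruence $s_i+s_j\equiv s_a+s_b \pmod n$ is an equality. It gives i+j = a+b and i²+j² ≡ a²+b² (mod p), whence {i,j} = {a,b}.

Let $D_n$ have vertices x and x′ for $x\in\mathbb Z_n$, with x adjacent to y′ when y−x ∈ S. It is bipartite and, by the above, has no 4-cycle. Its far graph therefore has degree 2n−W. It consists of the n−w matchings $\{x(x+t)':x\in\mathbb Z_n\}$ with t ∉ S, together with the same circulant graph on each side.

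The difference n/2, if present in this circulant, gives a perfect matching. Combine each other pair of differences ±c with its own one of the n−w ≥ n/2 matchings. The result is a disjoint union of prisms. A prism is cubic and has a Hamilton cycle of even length, so it splits into three perfect matchings. (This last device is due to Stern and Lenz.) ∎

**Lemma 3.** Let $F_1,F_2,F_3$ be graphs on 2n ≥ 14 vertices, each splitting into d perfect matchings. If c is even and 0 ≤ c ≤ 4n, then $F_1\vee F_2\vee F_3\vee E_{d+c}$ is decomposable.

*Proof.* Deleting a group of a TD(4,n) splits $K_{3\times n}$ into n spanning sets of disjoint triangles. Doubling every vertex splits $K_{3\times2n}$ into n spanning sets of disjoint octahedra $K_{3\times 2}$. An octahedron splits into four triangles, or into two triangles and two perfect matchings, or into four perfect matchings.

Hence $F_1\vee F_2\vee F_3$ splits into triangles and d+c perfect matchings. Join each matching to its own vertex of $E_{d+c}$. ∎

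**Proof of Theorem 1.** We first build one geometry. Choose n with 8w² ≤ n ≤ 8w²+2 and 2n ≡ W (mod 6). Take 13 copies of $D_n$, indexed by $\mathbb Z_{13}$. Split each far graph into three parts, each consisting of d = (2n−W)/3 perfect matchings. Note that d is even.

The sets {i, i+1, i+3, i+9} cover each pair of indices exactly once. For each i, apply Lemma 3 with c = 2n−d to the first part of copy i+1, the second part of copy i+3 and the third part of copy i+9. Let the vertices of copy i serve as $E_{2n}$. This decomposes $J_{13}(F(D_n))$, so we have a (26n,0)-piece.

Let Y be the set of even y ≥ 48w² for which a (y−W,0)-piece exists. It contains $y_0=26n+W$, where $y_0\le 209w^2+53$ and $y_0\equiv2W\pmod 6$. For each y ∈ Y the following hold.

1. *2y ∈ Y.* Indeed, $D_{y/2}$ is a (y, y−W)-piece, so Lemma 1(b) applies.

2. *If z ≡ y (mod 6) and 2y ≤ z ≤ 4y, then z ∈ Y.* Write z = y+6m, so that y/6 ≤ m ≤ y/2. By Lemma 3 with c = y−2m, three copies of $D_m$ form a (6m, y−W)-piece. Apply Lemma 1(b).

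3. *If z ≡ y (mod 6) and z ≥ 5y, then z ∈ Y.* By (2), it suffices to find a member of Y in [z/4, z/2] congruent to y. If z ≤ 15y, this interval meets [2y,4y] in an interval of length at least y/4 > 6, and (2) supplies one. Otherwise induction on z supplies one in [z/3, z/2].

Apply (3) to $y_0$ and $2y_0$. Then Y contains every $z\ge10y_0$ congruent to 2W or W modulo 6. If r ≥ 1100w² is admissible, then v = 2r+w+1 is congruent to W or 0 modulo 6, and $v\ge2200w^2\ge10y_0$. So v+W ∈ Y, and Lemma 1(a) applies. ∎

## 4. Block size 4

Let k = 4 and w = 13. All our deficiency graphs will be disjoint unions of copies of two known graphs, of orders 2·13² and 2·11². They are the incidence graph of a biaffine plane and an amalgam of such a graph with cycles; see [1].

### The two graphs

For q ∈ {11,13} let $P=\{(t,t^2):t\in\mathbb F_q\}$. The graph $\Gamma_q$ has two sides, with vertices x and x′ for $x\in\mathbb F_q^2$. Join x to y′ when y−x ∈ P. For q = 11, also join x to x+(0,±1) and x′ to (x+(0,±2))′. Both graphs are 13-regular.

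The differences of distinct elements of P give every vector with nonzero first coordinate exactly once. So the non-backtracking walks of length 1 or 2 from the vertex 0 end at the following vertices.

- On the same side: all vectors with nonzero first coordinate and, for q = 11, also (0,±1) and (0,±2).
- On the other side: the set R, where R = P for q = 13, and R = P+{(0,e) : −2 ≤ e ≤ 2} for q = 11.

From 0′ the list is the same, with −R in place of R and with (0,±2), (0,±4) as the four extra vectors. No endpoint is repeated, and translations are automorphisms, so both graphs have girth at least 5. The graph $\Gamma_{11}$ contains the 5-cycle (0,0), (0,1), (0,2), (0,2)′, (0,0)′.

A *column* is a set of q vertices on one side with the same first coordinate. The list shows that $F(\Gamma_q)$ consists of two kinds of edges:

- the bipartite graph $B_q$ joining x to y′ when y−x ∉ R;
- on each column, $K_{13}$ if q = 13, and the complement G of the square of an 11-cycle if q = 11.

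### One geometry

**Lemma 4.** Seven copies of $\Gamma_{13}$ form a (2366,0)-piece.

*Proof.* Each column carries a decomposable $K_{13}$, so it remains to decompose $J_7(B_{13})$. Take a TD(14,13) whose points are the columns and whose groups are the 14 sides. It suffices to decompose the edges between the 14 columns of one block.

Between two of these columns from the same copy of $\Gamma_{13}$, the missing edges form a perfect matching. Between any other two, no edge is missing. We can therefore order each column so that, in the resulting 13×14 array, every missing edge lies within a row. Each row then induces $K_{7\times2}$, which is decomposable.

What remains is all pairs of cells in different rows and different columns. Take an S(2,4,13) on the rows. For each of its blocks, (F2) gives a TD(4,14) with those four rows as groups and with the 14 vertical quadruples among its blocks. Discard the vertical quadruples. ∎

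### Three pieces

**Lemma 5.** For q ∈ {11,13} and h ∈ {182,188}, the graph $J_6(B_q)\vee E_h$ is decomposable.

*Proof.* Identify $\mathbb F_q^2$ with the additive group of $K=\mathbb F_{q^2}$. Choose $a_1,\dots,a_6\in K$ in distinct cosets of $\mathbb F_q$. Place the i-th copy of $B_q$ in the plane K², with x at $(a_i,x)$ and y′ at $(a_i+1,y)$. The line through these two points has slope y−x.

Every edge lies on one non-vertical line, and each such line contains 12 vertices. They induce $K_{6\times2}$ if the slope is in R, and $K_{12}$ otherwise.

Give two new vertices to each slope in R, and one or four new vertices to each other slope. Join every line to the new vertices of its slope. It becomes $K_{7\times2}$, or $K_{13}$, or $K_{16}$ minus the edges of a $K_4$. All three are decomposable by (F3).

If j slopes receive four vertices, there are q²+|R|+3j new vertices in all. This is 182+3j for q = 13 and 176+3j for q = 11. ∎

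**Lemma 6.** For h ∈ {182,188} and n ∈ {169, 4·121, 13·121} there is a (12n,h)-piece. For the last two values of n it has girth 5.

*Proof.* For n = 169, take six copies of $\Gamma_{13}$, apply Lemma 5, and decompose each column's $K_{13}$.

For the other cases, note that $J_4(G)$ is the complete graph on $\mathbb Z_{44}$ without the differences ±4 and ±8. It is decomposed by the distinct translates of these blocks.

| Block | Differences, up to sign |
|---|---|
| {0,1,14,17} | 1, 3, 13, 14, 16, 17 |
| {0,2,12,37} | 2, 7, 9, 10, 12, 19 |
| {0,6,24,29} | 5, 6, 15, 18, 20, 21 |
| {0,11,22,33} | 11, 22 |

Let t ∈ {4,13}. Take t batches, each consisting of six copies of $\Gamma_{11}$ and so having 132 columns. Apply Lemma 5 to each batch, with the same $E_h$. The remaining edges are those between different batches and a copy of G on every column.

Take an S(2,4,t) on the batches. Each batch lies in one or four of its blocks. Share out the batch's 132 columns equally among them.

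For each block, take a TD(4,132) whose points are the columns of its four batches. By (F2), we can label it so that the columns allotted to this block are partitioned by quadruples of the TD. On those quadruples use the decomposition of $J_4(G)$. On all other quadruples use a TD(4,11). Each remaining edge is covered once. ∎

### Proof of Theorem 2

Let r ≥ 139000 be even and put v = 3r+14. Then v ≥ 417014 and v ≡ 2 or 8 (mod 12). Set $(v_0,h)=(2366,182)$ or $(9464,188)$ respectively.

A $(v_0,0)$-piece exists by Lemma 4; for 9464 = 4·2366, use also Lemma 1(c) and a TD(4,2366). Write $v_0=h+12c$, where c = 182 or 773, and put
$$M=(v-v_0)/12\ \ge\ 4\cdot13^3+25168.$$

Let T ≥ 13³ be the largest power of 13 with 4T+25168 ≤ M. The numbers 121(4i+13j), for 1 ≤ i ≤ 13 and 0 ≤ j ≤ 12, represent all residues modulo 169 and are at most 25168. So for some such i, j and some b ≥ 0,
$$M=4T+484i+1573j+169b.$$
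By the maximality of T, we have 169b < 48T+25168 < 60T. Hence 5+i+j+b ≤ T.

We now use Wilson's standard truncation and weighting. Take a TD(5+i+j+b, T). Keep four groups whole. Delete points from the others to leave i groups of size 484, j of size 1573, b of size 169, and one of size c. Every block retains at least four points. Replace every point by 12 points. Each block becomes a $K_{u\times12}$ with u ≥ 4, so the resulting complete multipartite graph is decomposable by (F3).

Lemma 6 supplies (12n,h)-pieces for n = 484, 1573 and 169. By (F3) and Lemma 1(c), T/169 copies of the last form a (12T,h)-piece. Lemma 1(c) therefore gives a (12M, h+12c)-piece, that is, a $(12M,v_0)$-piece.

By Lemma 1(b) we obtain a (v,0)-piece. It has girth 5 because i ≥ 1. Apply Lemma 1(a). ∎

## 5. Proof of Theorem 3

As in [6], we use eigenvalues. The proof there cites Brown's theorem for k = 2 and the paper [8] for w = k, and otherwise solves for four multiplicities. Taking the trace on two subspaces separately handles all cases and needs no multiplicities.

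The deficiency graph D has v = w²+k vertices, so F(D) has degree k−1. A line containing two neighbours of a point consists entirely of neighbours of that point. Hence the line through an edge of F(D) is a clique of F(D), and F(D) is a disjoint union of copies of $K_k$.

Let A be the adjacency matrix of D and J the all-ones matrix. Let C be the block-diagonal matrix with an all-ones block for each of these cliques. The girth condition gives A²+A = wI+J−C. Thus H = 2A+I satisfies
$$H^2=s^2I+4J-4C,\qquad s=\sqrt{4w+1}.$$
Since A commutes with J, it commutes with C. So it preserves the orthogonal decomposition $\mathbb R^v=\langle\mathbf 1\rangle\oplus U\oplus U'$. Here U = ker C has dimension m = v−v/k, and $U'=\operatorname{im}C\cap\mathbf 1^\perp$ has dimension w²/k.

The projection onto U is I−C/k, and tr A = tr AC = 0. So A has trace 0 on U, and hence trace −w on U′. This has two consequences.

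- On U, the matrix H has eigenvalues ±s and trace m > 0. So s is rational, and is therefore an odd integer dividing m.
- On U′, it has eigenvalues $\pm\sqrt{s^2-4k}$ and trace w(w−2k)/k. So either w = 2k or s²−4k is a perfect square.

Suppose w > k. In an S(2,k,w), a point outside a block lies on at least k blocks, so w ≥ k(k−1)+1. Then s > 2k−1, and so s ≥ 2k+1. It follows that w ≥ k²+k > 2k and (s−1)² < s²−4k < s², a contradiction.

Hence w = k and m = w²−1. Then s divides 16m = (s²−1)²−16, so s divides 15. Thus s ∈ {3,5,15}, w ∈ {2,6,56} and r = w+1.

The two examples are those of [8]. Apply Lemma 1(a) to the hexagon, and to the Hoffman–Singleton graph with a vertex and its neighbours deleted. In the latter, two vertices are far exactly when they share a deleted neighbour, so the far graph is seven disjoint copies of $K_6$. ∎

## References

1. M. Abreu, G. Araujo-Pardo, C. Balbuena and D. Labbate, *Families of small regular graphs of girth 5*, arXiv:1111.3277.
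2. B. Barber, D. Kühn, A. Lo and D. Osthus, *Edge-decompositions of graphs with high minimum degree*, Adv. Math. 288 (2016), 337–385.
3. R. K. Brayton, D. Coppersmith and A. J. Hoffman, *Self-orthogonal latin squares of all orders n ≠ 2, 3, 6*, Bull. Amer. Math. Soc. 80 (1974), 116–118.
4. A. E. Brouwer, A. Schrijver and H. Hanani, *Group divisible designs with block-size four*, Discrete Math. 20 (1977), 1–10.
5. G. Erskine and T. S. Griggs, *Automorphisms of pentagonal geometries with block size 3*, arXiv:2610.01390.
6. A. D. Forbes and C. G. Rutherford, *Generalized pentagonal geometries*, arXiv:2104.02760.
7. A. D. Forbes and C. G. Rutherford, *Generalized pentagonal geometries – II*, arXiv:2111.13599.
8. S. Ball, J. Bamberg, A. Devillers and K. Stokes, *An alternative way to generalize the pentagon*, J. Combin. Des. 21 (2013), 163–179.
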